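\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\fset}{\mathcal{F}}
\newcommand{\dset}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\IG}{\mathsf{IG}}
\newcommand{\zesn}{\mathsf{0EwSN}}
\newcommand{\LPM}{\textnormal{(\textsf{LP-Metric})}}

\begin{document}

\begin{titlepage}
\title{A Simple Lower Bound on $0$-Extension with Steiner Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
In \emph{$0$-Extension with Steiner Nodes}, the vertices of a weighted graph with $k$ terminals are to be grouped into at most $f(k)$ clusters. The clusters are then given a semi-metric that extends a prescribed metric on the terminals, so as to minimize the total weighted length of the edges. Chen and Tan proved that the semi-metric LP relaxation of this problem has integrality gap $\Omega(\eps\log\log k)$ whenever $f(k)=O(k\log^{1-\eps}k)$.

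We give a short proof of a stronger statement: the gap is $\Omega(\sqrt{\log k})$ even for $f(k)=k\cdot 2^{\sqrt{\log k}}$. The proof counts the linearly independent short cycles of the contracted graph in two ways. It uses no expansion, no randomness and no metric embedding. The only result it takes from the literature is the existence of regular graphs of logarithmic girth.
\end{abstract}
\end{titlepage}

\section{Introduction}

An instance of the \emph{$0$-Extension} problem, due to Karzanov \cite{Kar98}, consists of an undirected graph $G=(V,E,c)$ with non-negative edge weights, a set $T\subseteq V$ of $k$ \emph{terminals}, and a metric $D$ on $T$. Every non-terminal has to be assigned to a terminal, and an edge costs its weight times the $D$-distance between the terminals that receive its endpoints. The standard relaxation of the problem is
\[
\LPM\qquad
\begin{array}{ll}
\text{minimize} & \sum_{(u,v)\in E}c(u,v)\cdot\delta(u,v)\\[3pt]
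\text{subject to} & \delta\text{ is a semi-metric on }V,\\[3pt]
& \delta(t,t')=D(t,t')\quad\text{for all }t,t'\in T.
\end{array}
\]
C\u{a}linescu, Karloff and Rabani \cite{CKR05} placed its integrality gap between $\Omega(\sqrt{\log k})$ and $O(\log k)$. Fakcharoenphol, Harrelson, Rao and Talwar \cite{FHRT03} lowered the upper bound to $O(\log k/\log\log k)$. Schwartz and Tur \cite{ST21} raised the lower bound to $\Omega(\log^{2/3}k)$, and Chen and Zhu \cite{CZ26} recently raised it to $\Omega(\log^{1-\eps}k)$.

This gap governs the quality of cut and flow sparsifiers built on the terminals alone \cite{Moi09,LM10}. To understand whether a few extra vertices lead to better sparsifiers, Chen and Tan \cite{CT24} introduced the following variant.

\paragraph{0-Extension with Steiner Nodes.}
Fix a size function $f$ with $f(k)\ge k$. The problem $\zesn(f)$ has the same instances $(G,T,D)$ as $0$-Extension. A solution is a pair $(\fset,\delta)$, where
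\begin{itemize}
\item $\fset$ partitions $V$ into at most $f(k)$ \emph{clusters}, each with at most one terminal; and
\item $\delta$ is a semi-metric on $\fset$ with $\delta(F(t),F(t'))=D(t,t')$ for all $t,t'\in T$, where $F(v)$ denotes the cluster of $v$.
\end{itemize}
We abbreviate $\delta(F(u),F(v))$ to $\delta(u,v)$. The objective is to minimize $\cost(\fset,\delta)=\sum_{(u,v)\in E}c(u,v)\cdot\delta(u,v)$. The program \LPM{} relaxes this problem too, and $\IG_f(k)\ge1$ denotes its largest integrality gap over instances with at most $k$ terminals.

\medskip
The main theorem of \cite{CT24} is that $\IG_f(k)=\Omega(\eps\log\log k)$ for every $0<\eps<1$ and every $f(k)=O(k\log^{1-\eps}k)$. Its proof has two stages. The first handles solutions whose clusters are located at vertices of a random high-girth expander, using Hamiltonicity, a union bound over clusterings, and a flow argument. The second reduces general solutions to these by a randomized embedding into a continuous version of the graph.

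Chen, Tan and Yang \cite{CTY26} later showed that contraction-based flow sparsifiers with $k\cdot2^{(\log k)^{\Omega(1)}}$ vertices can be forced to have quality $\Omega((\log k)^{0.3})$. By weak LP duality, their argument gives the same bound on $\IG_f(k)$. It extracts many nearly edge-disjoint paths from a random expander, by a multi-level clustering that is maintained under edge deletions.

\subsection{Our Results}

We give an elementary proof of the following bound.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $L\ge\sqrt{\log k}$ be integers, and let $f$ be a size function with $f(k)\le 2^L\cdot k$. Then
\[
\IG_f(k)\ge\frac{\log k}{1500\,L}.
\]
\end{theorem}

If $f(k)=O(k\log^{1-\eps}k)$, then $L=\lceil\sqrt{\log k}\,\rceil$ is admissible for all large $k$. So Theorem~\ref{thm:main} contains the theorem of Chen and Tan, with a larger gap.

\begin{corollary}
For every $0<\eps<1$ and every size function $f(k)=O(k\log^{1-\eps}k)$, we have $\IG_f(k)=\Omega(\sqrt{\log k})$, and in particular $\IG_f(k)=\Omega(\eps\log\log k)$.
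\end{corollary}

Larger values of $L$ show that the gap is unbounded for every $f(k)=k^{1+o(1)}$. Appendix~\ref{sec:flow}, which is not needed for Theorem~\ref{thm:main}, transfers the bound to contraction-based flow sparsifiers. This improves the exponent $0.3$ of \cite{CTY26} to $1/2$.

\subsection{Technical Overview}

Take a $6$-regular graph $G$ with $n=4^Lk$ vertices and girth $\Omega(\log k)$. Choose $k$ terminals so that every vertex is within distance $2L$ of one of them, and tie each vertex to a nearby terminal by a light edge, its \emph{tail}. The LP value is $O(n)$. In a cheap solution, more than $2n$ of the $3n$ edges of $G$ are \emph{good}, meaning that neither the edge nor the tails at its ends are stretched much. We contract the clusters, and ask how many short cycles of good edges are linearly independent over $\mathbb{F}_2$.

There are more than $n$. Indeed, there are at most $n/2^L$ clusters, so any $n$ edges contain a short cycle. We can therefore find a short cycle and discard one of its edges, $n+1$ times in a row.

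There are also at most $n$. Join each endpoint $v$ of a good edge to a fixed representative of its cluster by a shortest path $P_v$ in $G$. These paths complete a short cycle of the contracted graph to a closed walk in $G$. The walk may be long, but it stays in a small ball, because the solution preserves distances between terminals. A small ball is a tree, so the walk cancels modulo $2$. Hence every short cycle is a sum of the paths $P_v$, of which there are at most $n$.

Several ingredients come from earlier work. Tails, and the balance of parameters that produces $\sqrt{\log k}$, go back to \cite{CKR05}. High girth was used for this problem in \cite{CT24}. Taking $n/k$ superpolylogarithmic, adding capacity towards the terminals, and exploiting the shortcuts created by contraction all appear in \cite{CTY26}. Counting independent cycles is in the spirit of the distortion bound of Rabinovich and Raz \cite{RR98} for high-girth graphs, and a topological argument for $0$-Extension appears in \cite{ST21}. Playing edge density against short cycles is familiar from spanners \cite{ADDJS93}. The contribution here is the dimension count in the contracted graph, which treats all solutions at once and never needs to locate a Steiner node in $G$.

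\section{Preliminaries}

Logarithms have base $2$. In a multigraph, a loop is a cycle of length $1$, and two parallel edges form a cycle of length $2$. The \emph{girth} is the smallest length of a cycle. For an unweighted $n$-vertex graph, $\dist(u,v)$ is the shortest-path distance, with the convention that $\dist(u,v)=n$ if $u$ and $v$ lie in different components. This is a metric. We identify a set of edges with its indicator vector over $\mathbb{F}_2$.

We use the following special case of a theorem of Erd\H{o}s and Sachs.

\begin{lemma}[\cite{ES63}; see also {\cite[Chapter III]{Bol78}}]\label{lem:ES}
For every integer $g\ge3$ and every even $n\ge5^g$, there is a $6$-regular graph on $n$ vertices with girth at least $g$.
\end{lemma}

We also use the classical Moore bound, whose proof we include.

\begin{lemma}\label{lem:moore}
Let $\Delta,r\ge1$ be integers, and let $H$ be a non-empty multigraph with no cycle of length at most $2r$.
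\begin{enumerate}
\item[(a)] If all degrees exceed $\Delta$, then every ball of radius $r$ has more than $\Delta^r$ vertices.
\item[(b)] If $|E(H)|\ge\Delta\cdot|V(H)|$, then $|V(H)|>\Delta^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $H$ is simple. For (a), more than $\Delta^r$ non-backtracking walks of length $r$ leave the center of the ball. They end at distinct vertices, since otherwise the union of two of them would contain a cycle of length at most $2r$. For (b), repeatedly delete a vertex of degree at most $\Delta$. This preserves the inequality $|E|\ge\Delta|V|$, which fails for a single vertex. So the process stops at a non-empty subgraph, to which (a) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Section~\ref{subsec:instance} constructs the instance. Section~\ref{subsec:cheap} shows that a cheap solution creates many independent short cycles. Section~\ref{subsec:complete} derives a contradiction from a lemma, which is proved in Section~\ref{subsec:span}.

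Set
\[
\rho=\frac{\log k}{300}\qquad\text{and}\qquad n=4^L\cdot k .
\]
We may assume that $L\le\rho$, as otherwise the claimed bound is less than $1$. Then $\log k\ge300$, and so $L\ge2$.

\subsection{The Hard Instance}\label{subsec:instance}

Since $5^{\lceil100\rho\rceil}\le5\cdot8^{(\log k)/3}=5k\le n$, Lemma~\ref{lem:ES} provides a $6$-regular graph $G=(V,E)$ with $n$ vertices, $3n$ edges and girth at least $100\rho$. From now on, $\dist$ refers to $G$.

\begin{observation}\label{obs:net}
There is a set $T$ of exactly $k$ vertices such that every $v\in V$ has some $t_v\in T$ with $\dist(v,t_v)\le2L$.
\end{observation}

\begin{proof}
Take a maximal set of vertices with pairwise distances greater than $2L$. By maximality, every vertex is within distance $2L$ of this set. The balls of radius $L$ around its members are disjoint, and by Lemma~\ref{lem:moore}(a) each has more than $4^L$ vertices. So the set has at most $n/4^L=k$ members. Add arbitrary vertices until it has exactly $k$.
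\end{proof}

The terminals are the vertices of $T$, and $D$ is the restriction of $\dist$ to $T$. We take $t_v=v$ for $v\in T$. The weighted graph $G^+$ consists of the edges of $G$, each of weight $1$, and a \emph{tail} $(v,t_v)$ of weight $1/L$ for each $v\notin T$. (If $v$ and $t_v$ are already adjacent, the weights add.) Our instance is $(G^+,T,D)$, and its objective function is
\begin{equation}\label{eq:cost}
\sum_{(u,v)\in E}\delta(u,v)+\frac1L\sum_{v\in V}\delta(v,t_v).
\end{equation}
The metric $\dist$ is feasible for \LPM{} and has value at most $3n+2n=5n$. As $\rho/(5L)=(\log k)/(1500L)$, it suffices to show that every solution with at most $2^Lk$ clusters costs at least $n\rho/L$.

\subsection{Short Cycles in a Cheap Solution}\label{subsec:cheap}

Assume for contradiction that a solution $(\fset,\delta)$ has $|\fset|\le2^Lk$ and $\cost(\fset,\delta)<n\rho/L$. Charge each edge $(u,v)\in E$ the amount
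\[
\delta(u,v)+\frac{\delta(u,t_u)+\delta(v,t_v)}{6L}.
\]
Since $G$ is $6$-regular, the charges sum to \eqref{eq:cost}. Call an edge of $G$ \emph{good} if its charge is at most $\rho/L$, and call a vertex \emph{good} if it is an endpoint of a good edge. Fewer than $n$ edges can have charge above $\rho/L$, so there are more than $2n$ good edges. Moreover,
\begin{equation}\label{eq:good}
\delta(u,v)\le\rho/L\ \text{ for every good edge }(u,v),\qquad
\delta(v,t_v)\le6\rho\ \text{ for every good vertex }v.
\end{equation}

\begin{observation}\label{obs:dist}
Any two good vertices $u,v$ satisfy $\dist(u,v)\le\delta(u,v)+16\rho$.
\end{observation}

\begin{proof}
By Observation~\ref{obs:net}, the constraint on terminal distances, and \eqref{eq:good},
\[
\dist(u,v)\le D(t_u,t_v)+4L\le\delta(t_u,t_v)+4L\le\delta(u,v)+12\rho+4L .
\]
Now use $L\le\rho$.
\end{proof}

Let $H$ be the multigraph with vertex set $\fset$ in which each good edge $(u,v)$ joins $F(u)$ to $F(v)$. Loops and parallel edges are kept, so the edges of $H$ are exactly the good edges. A cycle of $H$ is \emph{short} if it has at most $3(\log k)/L$ edges. We regard it as a subset of $E$, and thus as a vector in $\mathbb{F}_2^E$.

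\begin{lemma}\label{lem:many}
$H$ has $n+1$ linearly independent short cycles.
\end{lemma}

\begin{proof}
First, any $n$ edges of $H$ contain a short cycle. To see this, let $\Delta=2^L$ and $r=\lceil(\log k)/L\rceil+1$. Then $n\ge\Delta|\fset|$ and $|\fset|\le2^Lk\le\Delta^r$. By Lemma~\ref{lem:moore}(b), these edges contain a cycle of length at most $2r\le2(\log k)/L+4\le3(\log k)/L$.

Now, for $j=1,\ldots,n+1$, pick a short cycle $C_j$ among the remaining edges of $H$, and discard one edge $e_j\in C_j$. This is always possible, because we start with more than $2n$ edges. Each $e_j$ lies in $C_j$ and in no later cycle, so $C_1,\ldots,C_{n+1}$ are linearly independent.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}\label{subsec:complete}

In each cluster that contains a good vertex, fix one good vertex as its \emph{representative}. For every good vertex $v$, let $P_v$ be a shortest path in $G$ from $v$ to the representative of $F(v)$. The two ends of $P_v$ are at $\delta$-distance $0$, so Observation~\ref{obs:dist} shows that this path exists and has at most $16\rho$ edges. We regard $P_v$ as a vector in $\mathbb{F}_2^E$ as well.

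\begin{lemma}\label{lem:span}
Every short cycle of $H$ lies in the span of $\{P_v\mid v\text{ is good}\}$.
\end{lemma}

This span has dimension at most $|V|=n$, which contradicts Lemma~\ref{lem:many}. Hence every solution with at most $2^Lk$ clusters costs at least $n\rho/L$, and Theorem~\ref{thm:main} follows. \qed

\subsection{Proof of Lemma~\ref{lem:span}}\label{subsec:span}

Let $C$ be a short cycle. List its edges as $(u_1,v_1),\ldots,(u_s,v_s)$ so that $F(v_i)=F(u_{i+1})$ for all $i$, where $u_{s+1}=u_1$. Define a closed walk $W$ in $G$ as follows. For $i=1,\ldots,s$, cross the edge $(u_i,v_i)$, follow $P_{v_i}$ to the representative of $F(v_i)$, and follow $P_{u_{i+1}}$ backwards to $u_{i+1}$.

We claim that $W$ stays within distance $35\rho$ of $u_1$. Let $x$ be any of the vertices $u_i,v_i$. Since $\delta(v_i,u_{i+1})=0$ for all $i$, the triangle inequality, \eqref{eq:good} and $L^2\ge\log k$ give
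\[
\delta(u_1,x)\le\sum_{i=1}^s\delta(u_i,v_i)\le\frac{3\log k}{L}\cdot\frac{\rho}{L}\le3\rho .
\]
By Observation~\ref{obs:dist}, $\dist(u_1,x)\le19\rho$. Every vertex of $W$ lies on one of the paths $P_x$, and these have at most $16\rho$ edges. This proves the claim.

The ball of radius $35\rho$ around $u_1$ induces a tree in $G$. Indeed, an edge of the ball outside its breadth-first search tree would close a cycle of length at most $70\rho+1$, which is less than the girth. A closed walk in a tree crosses every edge an even number of times. Applied to $W$, this says that
\[
C+\sum_{i=1}^s\big(P_{u_i}+P_{v_i}\big)=0\qquad\text{in }\mathbb{F}_2^E,
\]
which proves the lemma. \qed

\appendix
\section{Comparison with the Flow Sparsifier Bound of \cite{CTY26}}\label{sec:flow}

View the edge weights as capacities. A \emph{contraction-based flow sparsifier} is obtained by contracting the clusters of a partition that separates the terminals. Its \emph{quality} is the least $q$ such that every demand on the terminals that it routes with congestion at most $1$ can be routed in the original graph with congestion at most $q$. A \emph{convex combination} of such sparsifiers is formed by scaling their capacities by coefficients that sum to $1$ and identifying their terminals. Its quality is defined in the same way.

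For $c_0=1/(1+\log5)\approx0.301$, Chen, Tan and Yang prove a quality lower bound of $(\log k)^{c_0-O(\eps)}$ for convex combinations of sparsifiers with at most $k\cdot2^{(\log k)^{1-c_0+\eps}}$ vertices. The next corollary recovers this bound, and gives $\Omega(\sqrt{\log k})$ for $k\cdot2^{\sqrt{\log k}}$ vertices.

\begin{corollary}
For $k$ and $L$ as in Theorem~\ref{thm:main}, there is a graph with $k$ terminals for which every convex combination of contraction-based flow sparsifiers, each with at most $2^Lk$ vertices, has quality at least $(\log k)/(1500L)$.
\end{corollary}

\begin{proof}
Again assume $L\le\rho$, and take the graph $G^+$. The constraint on terminal distances was used only in Observation~\ref{obs:dist}, and only in the form $\delta(t,t')\ge D(t,t')$. So the cost bound $n\rho/L$ holds under this weaker constraint.

Let $H^+$ be a contraction-based sparsifier of $G^+$ with at most $2^Lk$ vertices. Define the \emph{value} of a demand $\dset$ as $\sum_{\{t,t'\}}\dset(t,t')\cdot D(t,t')$. By LP duality, the largest value of a demand that $H^+$ routes with congestion at most $1$ equals the minimum of $\sum_ec(e)x_e$ over edge lengths $x\ge0$ under which every $t$--$t'$ path of $H^+$ has length at least $D(t,t')$. For any such $x$, the shortest-path semi-metric of $H^+$, truncated at $n$, satisfies the weaker constraint and costs at most $\sum_ec(e)x_e$. Hence $H^+$ routes a demand of value at least $n\rho/L$. By averaging these demands, so does any convex combination.

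On the other hand, give each edge $(u,v)$ of $G^+$ the length $\dist(u,v)$. Then every $t$--$t'$ path has length at least $D(t,t')$, and the total capacity-weighted length is at most $5n$. So a demand that $G^+$ routes with congestion $q$ has value at most $5nq$. It follows that $q\ge\rho/(5L)$.
\end{proof}

\end{document}
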